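\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short construction of non-radial stationary vortex patches\\ with compactly supported velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\'omez-Serrano, Park and Shi proved, by a Nash--Moser iteration, that the 2D Euler equation has stationary patch solutions that are not locally radial and have analytic boundary, finite energy and compactly supported velocity. We deduce their theorem directly from the Crandall--Rabinowitz theorem, for every symmetry class and for a larger set of parameters. The main point is that one term can be deleted from the equation of the outermost boundary. The resulting system loses no derivatives, and the maximum principle shows that the deleted term vanishes on its solutions.
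\end{abstract}

\tableofcontents

\section{Introduction}

A bounded, compactly supported vorticity $\omega$ is a stationary solution of the two-dimensional incompressible Euler equation if, in the sense of distributions in $\RR^2$,
\begin{equation}\label{euler}
\nabla\cdot(u\,\omega)=0,\qquad u=\nabla^\perp\psi,\qquad \psi=\omega*\frac1{2\pi}\log|\cdot| .
\end{equation}
Here $\nabla^\perp=(-\pa_{x_2},\pa_{x_1})$. We study \emph{patch} solutions, that is, finite sums $\omega=\sum_j\Theta_j1_{D_j}$ with $\Theta_j\in\RR$ and $D_j$ bounded domains.

Every radial $\omega$ solves \eqref{euler}. If its integral is zero, then $u$ has compact support, and such solutions can be placed side by side. Accordingly, $\omega$ is called \emph{locally radial} if its restriction to each connected component of $\supp\omega$ is radial about some point and has integral zero. G\'omez-Serrano, Park and Shi \cite{GPS} found patch solutions with compactly supported velocity that are not locally radial. Their solutions bifurcate from three concentric disks. The velocity vanishes on the outer circle, which causes a loss of derivatives, and most of \cite{GPS} is devoted to overcoming that loss with a Nash--Moser scheme.

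\begin{question}
Can these solutions be obtained by ordinary bifurcation from a simple eigenvalue?
\end{question}

We show that they can, and give self-contained proofs of both main theorems of \cite{GPS}. The first involves no loss of derivatives and serves as a warm-up.

\begin{theorem}[{\cite[Theorem 1.2]{GPS}; see Theorem \ref{thm-infinite}}]\label{first}
For every $m\ge2$, equation \eqref{euler} has non-radial, $m$-fold symmetric, sign-changing patch solutions with analytic boundary and $\int_{\RR^2}|u|^2=\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{GPS}; see Theorem \ref{thm-finite}}]\label{second}
For every $m\ge2$, equation \eqref{euler} has $m$-fold symmetric patch solutions with analytic boundary that are not locally radial and whose velocity has compact support. In particular, $\int_{\RR^2}|u|^2<\infty$.
\end{theorem}

We also recover the bifurcation curves behind these statements, for all the parameters treated in \cite{GPS}. In the finite energy case, two of the restrictions imposed there turn out to be unnecessary (Remark~\ref{rem-compare}).

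\subsection{Rigidity and earlier constructions of stationary solutions}

A simply connected stationary patch is a disk, by a theorem of Fraenkel \cite[Chapter 4]{Fraenkel}. G\'omez-Serrano--Park--Shi--Yao \cite{GPSY} proved radial symmetry for non-negative, compactly supported vorticity, both for patches and for smooth solutions. Non-radial examples must therefore change sign. Rigidity results based on the stagnation set are due to Hamel--Nadirashvili \cite{HN} and Ruiz \cite{Ruiz}.

Several other compactly supported flows that are not locally radial have been found since \cite{GPS}. Enciso--Fern\'andez--Ruiz--Sicbaldi \cite{EFRS} obtained continuous ones from Neumann eigenfunctions of deformed annuli. They avoid a similar loss of derivatives by using the anisotropic H\"older spaces of Fall--Minlend--Weth \cite{FMW}. Enciso--Fern\'andez--Ruiz \cite{EFR} constructed flows of class $C^k$, and Enciso--Fern\'andez \cite{EF} flows of class $C^\infty$. None of these is of patch type. Gui--Wang--Yang--Zhang \cite{GWYZ} obtained flows with piecewise constant vorticity under Bernoulli-type conditions, where the speed on the free boundary is not zero. We know of no earlier proof of Theorem~\ref{second} other than the original one.

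The use of bifurcation theory for patches goes back to Burbea \cite{Burbea} and Hmidi--Mateu--Verdera \cite{HMV}. Castro--C\'ordoba--G\'omez-Serrano \cite{CCG} obtained analytic boundaries by bifurcating in spaces of analytic functions, and we do the same.

\subsection{Structure of the proofs}

We take from \cite{GPS} the two- and three-layer configurations, and the insight that a maximum principle forces the fluid outside a stationary patch of total vorticity zero to be at rest \cite[Lemma 4.3]{GPS}.

Write the $j$th boundary as $r=b_j+R_j(\theta)$, where $j=1$ is the outermost one. It is a streamline if
\begin{equation}\label{intro-eq}
\pa_\theta\psi+R_j'\,\pa_r\psi=0\quad\text{on }\pa D_j .
\end{equation}
At a radial state with $\int\omega=0$ we have $\pa_r\psi=0$ on $\pa D_1$. The term $R_1'\,\pa_r\psi$ then costs one derivative but is absent from the linearization. This is the loss of derivatives in \cite{GPS}. We proceed as follows.

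\begin{itemize}
\item[1)] We delete that term, and ask only that $\pa_\theta\psi=0$ on $\pa D_1$. Since $\pa_\theta\psi$ is harmonic outside $D_1$ and decays at infinity, this already implies that $u=0$ outside $D_1$ (Lemma~\ref{key}). So \eqref{intro-eq} holds after all.
\item[2)] The function $\pa_\theta\psi$ is a sum of single layer potentials with densities $(b_k+R_k)R_k'$, so on the boundary it is as regular as $R$. The new system therefore loses no derivatives. One Banach algebra argument (Lemma~\ref{layer}) gives all the required smoothness, directly in spaces of analytic functions.
\item[3)] After one step of Gaussian elimination, the linearization on the $n$th Fourier mode is a symmetric $2\times2$ matrix with entries monotone in $n$. The spectral conditions follow from monotonicity (Lemma~\ref{spectral}).
\end{itemize}

This replaces the Nash--Moser iteration, the tame and Dirichlet--Neumann estimates, and the free boundary regularity theory used in \cite{GPS}. Apart from textbook facts, we use only the Crandall--Rabinowitz theorem.

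The new step is the change of equation in 1). Differentiating along rotations is in itself a familiar device in overdetermined problems such as Schiffer's. Concerning 2), analytic dependence of layer potentials on the boundary is known in Schauder spaces \cite{LR}, and its analogue for the Cauchy integral was applied to rotating patches in \cite{HMW}. Expanding difference quotients in a Wiener algebra is also a known technique in contour dynamics, see \cite{DR}. We prove the version that we need.

\subsection{Organization of the paper}

Section~\ref{sec-setting} contains the equations, their regularity and their linearization, for any number of layers. Theorem~\ref{first} is proved in Section~\ref{sec-infinite} and Theorem~\ref{second} in Section~\ref{sec-finite}. These two sections are independent. The Appendix states the Crandall--Rabinowitz theorem and translates its hypotheses into conditions on matrices.

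\section{Equations and functional setting for nested patches}\label{sec-setting}

Fix an integer $m\geq2$ and identify $\RR^2$ with $\mathbb C$. The index $n$ always ranges over $m,2m,3m,\dots$, and ``smooth'' means $C^\infty$ in the real Fr\'echet sense. For $\ell\in\{0,1\}$, let $W^\ell$ be the space of functions $f=\sum_{p\in\ZZ}f_pe^{ip\theta}$ with
\[
\|f\|_\ell:=\sum_{p\in\ZZ}(1+|p|)^\ell e^{|p|}|f_p|<\infty .
\]
The weights are even and submultiplicative, so $W^\ell$ is a Banach algebra on which complex conjugation is an isometry. Its elements are real analytic, and differentiation is bounded from $W^1$ to $W^0$. We use the real closed subspaces
\[
X:=\Big\{\sum_n a_n\cos n\theta\in W^1:\ a_n\in\RR\Big\},\qquad
Y^\ell:=\Big\{\sum_n a_n\sin n\theta\in W^\ell:\ a_n\in\RR\Big\}.
\]

Given radii $b_1>\dots>b_N>0$, non-zero real numbers $\Theta_1,\dots,\Theta_N$ and a small $R\in X^N$, set
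\[
r_j:=b_j+R_j,\qquad z_j(\theta):=r_j(\theta)e^{i\theta},\qquad D_j:=\{re^{i\theta}:0\le r<r_j(\theta)\},\qquad \omega:=\sum_{j=1}^N\Theta_j1_{D_j}.
\]
The domains are nested and $m$-fold symmetric, and their boundaries are disjoint analytic curves. An $m$-fold symmetric circle is centered at the origin, and $R_j$ has mean zero. Hence $\pa D_j$ is a circle only if $R_j=0$. As $\omega$ jumps across each $\pa D_j$, it is not radial about any point when $R\ne0$.

The stream function $\psi$ belongs to $C^1(\RR^2)$. With $\pa_\theta=x_1\pa_{x_2}-x_2\pa_{x_1}$ and $\pa_r=\frac{x}{|x|}\cdot\nabla$, define
\begin{equation}\label{def-F}
A_j:=(\pa_\theta\psi)\circ z_j,\qquad B_j:=(\pa_r\psi)\circ z_j,\qquad F_j:=(\psi\circ z_j)'=A_j+R_j'B_j .
\end{equation}
If $F_j=0$, the continuous divergence-free field $u$ is tangent to $\pa D_j$, so $\nabla\cdot(u1_{D_j})=0$. Therefore $\omega$ solves \eqref{euler} whenever $F:=(F_1,\dots,F_N)=0$.

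\subsection{The single layer potential}

We will express $A_j$ and $B_j$ through the operators
\[
S_{jk}[g](\theta):=\frac1{2\pi}\int_0^{2\pi}\log|z_j(\theta)-z_k(\varphi)|\,g(\varphi)\,d\varphi .
\]
Let $S^0_{jk}$ be this operator at $R=0$, and let $\rho_{jk}:=\min(b_j,b_k)/\max(b_j,b_k)$. The Fourier series $\log|1-\rho e^{it}|=-\sum_{p\ne0}\frac{\rho^{|p|}}{2|p|}e^{ipt}$, valid for $0<\rho\le1$, gives
\begin{equation}\label{multiplier}
S^0_{jk}[1]=\log\max(b_j,b_k),\qquad S^0_{jk}[e^{ip\varphi}]=-\frac{\rho_{jk}^{|p|}}{2|p|}\,e^{ip\theta}\quad(p\ne0).
\end{equation}

\begin{lemma}\label{layer}
The map $(b,R)\mapsto S_{jk}\in\cL(W^0,W^1)$ is well defined and smooth near every point $(b,0)$.
\end{lemma}

\begin{proof}
By \eqref{multiplier}, $S^0_{jk}\in\cL(W^0,W^1)$. It is smooth in $b$: apart from the mode $p=0$, it is independent of $b$ if $j=k$, and is a power series in $\rho_{jk}<1$ with bounded coefficients if $j\ne k$. The difference $S_{jk}-S^0_{jk}$ has the kernel
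\begin{equation}\label{def-Q}
\log|1+Q|,\qquad Q(\theta,\varphi):=\frac{R_j(\theta)e^{i\theta}-R_k(\varphi)e^{i\varphi}}{b_je^{i\theta}-b_ke^{i\varphi}} .
\end{equation}
We place $Q$ in a Banach algebra of kernels that gain one derivative.

\emph{Step 1: The algebra.} For a double Fourier series $K=\sum_{p,q}K_{pq}e^{i(p\theta+q\varphi)}$, put
\[
c_q(K):=\sum_p e^{|p+q|}|K_{pq}|,\qquad \|K\|_{\cK}:=\sum_q c_q(K)+\sup_q c_q(\pa_\theta K),
\]
where $\pa_\theta$ acts term by term. The series of finite norm form a Banach space $\cK$ of continuous functions, with $\sup|K|\le\|K\|_\cK$ and $\|\overline K\|_\cK=\|K\|_\cK$. We have $c_q(KH)\le\sum_{q'}c_{q'}(K)c_{q-q'}(H)$. With the Leibniz rule, this gives
\[
\|KH\|_\cK\le\sum_qc_q(K)\sum_qc_q(H)+\sup_qc_q(\pa_\theta K)\sum_qc_q(H)+\sum_qc_q(K)\,\sup_qc_q(\pa_\theta H)\le\|K\|_\cK\|H\|_\cK .
\]
So $\cK$ is a unital Banach algebra. Since $e^{|p|}\le e^{|q|}e^{|p+q|}$, we also have
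\begin{equation}\label{gain}
\Big\|\frac1{2\pi}\int_0^{2\pi}K(\cdot,\varphi)g(\varphi)\,d\varphi\Big\|_1
\le\sum_{p,q}(1+|p|)e^{|p+q|}|K_{pq}|\,e^{|q|}|g_{-q}|\le\|K\|_\cK\|g\|_0 .
\end{equation}

\emph{Step 2: The map $(b,R)\mapsto Q\in\cK$ is smooth.} Suppose first that $j\ne k$. For $f\in W^1$, both $f(\theta)$ and $f(\varphi)$ have $\cK$-norm at most $\|f\|_1$, so the numerator of $Q$ is a bounded linear function of $R$. The denominator is invertible in $\cK$ by a geometric series, because $\rho_{jk}<1$ and $\|e^{ip(\theta-\varphi)}\|_\cK=1+|p|$. Inversion is smooth in a Banach algebra, and the claim follows.

For $j=k$ we use the identities
\[
\frac{e^{il\theta}-e^{il\varphi}}{e^{i\theta}-e^{i\varphi}}=
\begin{cases}
\phantom{-}\sum_{0\le p<l}e^{ip\theta}e^{i(l-1-p)\varphi},& l\ge0,\\[2pt]
-\sum_{l\le p<0}e^{ip\theta}e^{i(l-1-p)\varphi},& l<0 .
\end{cases}
\]
Each sum has $|l|$ terms. They satisfy $|p|\le|l|$ and $p+q=l-1$, and their frequencies $q$ are distinct. Hence the sum has $\cK$-norm at most $2|l|e^{|l-1|}$, and
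\[
\Big\|\frac{f(\theta)-f(\varphi)}{e^{i\theta}-e^{i\varphi}}\Big\|_\cK\le 2e\,\|f\|_1\qquad\text{for all }f\in W^1 .
\]
Taking $f=R_je^{i\theta}/b_j$ proves the claim.

\emph{Step 3: Conclusion.} Near $(b,0)$ we have $\|Q\|_\cK<1$. There, $\log|1+Q|=-\re\sum_{l\ge1}(-Q)^l/l$ is a smooth $\cK$-valued function of $(b,R)$. The lemma now follows from \eqref{gain}.
\end{proof}

\subsection{Regularity and linearization of the functional}

Define the numbers $d_j$ and the $N\times N$ matrices $P_n$, $M_n$ and $E$ by
\begin{equation}\label{def-M}
d_j:=\frac1{\Theta_jb_j}\sum_k\Theta_kb_k\rho_{jk},\qquad P_n:=(\rho_{jk}^{\,n})_{j,k},\qquad M_n:=P_n-n\diag(d_j),\qquad E:=\tfrac12\diag(\Theta_jb_j).
\end{equation}

\begin{prop}\label{functional}
Near $R=0$, the maps $A=(A_1,\dots,A_N)\in(Y^1)^N$ and $F\in(Y^0)^N$ are smooth in $(b,\Theta,R)$. At $R=0$ they vanish, and for $h\in\RR^N$,
\[
D_RA[h\cos n\theta]=P_nEh\,\sin n\theta,\qquad D_RF[h\cos n\theta]=M_nEh\,\sin n\theta .
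\]
\end{prop}

\begin{proof}
Let $\xi$ be a constant vector field or the rotation field $\xi(z)=iz$. Then $\xi$ is divergence-free and $\xi(z)-\xi(w)$ is orthogonal to $z-w$. Hence $\xi(z)\cdot\nabla_z\log|z-w|=-\nabla_w\cdot\big(\xi(w)\log|z-w|\big)$. Since $\log|z-\cdot|$ has a locally integrable gradient, the divergence theorem gives, for every $z$,
\[
\xi(z)\cdot\nabla\psi(z)=-\sum_k\frac{\Theta_k}{2\pi}\int_{\pa D_k}\log|z-w|\;\xi(w)\cdot\nu(w)\,d\sigma(w),
\]
where $\nu$ is the outer unit normal. At $w=z_k(\varphi)$ we have $\nu\,d\sigma=-iz_k'\,d\varphi$. For the rotation field this gives $\xi\cdot\nu\,d\sigma=-r_kR_k'\,d\varphi$. Therefore
\begin{equation}\label{AB}
A_j=\sum_k\Theta_kS_{jk}[r_kR_k'],\qquad B_j=\re\Big(e^{-i\theta}\sum_k\Theta_kS_{jk}[iz_k']\Big).
\end{equation}
The densities $r_kR_k'$ and $iz_k'$ are smooth $W^0$-valued functions of $(b,R)$. By Lemma~\ref{layer}, $A_j$ and $B_j$ are smooth with values in $W^1$, and so $F_j$ is smooth with values in $W^0$. Like $\omega$, the function $\psi$ is even and $\frac{2\pi}m$-periodic in $\theta$. Thus $A_j$ and $F_j$ are real, odd and $\frac{2\pi}m$-periodic, that is, $A_j\in Y^1$ and $F_j\in Y^0$.

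Every term of $A_j$ and $F_j$ contains a factor $R_k'$. So both vanish at $R=0$, and only that factor has to be differentiated there. By \eqref{multiplier},
\[
D_RA_j[h\cos n\theta]=\sum_k\Theta_kb_kh_kS^0_{jk}[-n\sin n\varphi]=\frac12\sum_k\rho_{jk}^{\,n}\Theta_kb_kh_k\sin n\theta .
\]
At $R=0$ we also have $iz_k'=-b_ke^{i\varphi}$, so $B_j=\frac12\sum_k\Theta_kb_k\rho_{jk}=\frac12\Theta_jb_jd_j$. The term $R_j'B_j$ therefore contributes $-nd_j(Eh)_j\sin n\theta$ to $D_RF_j$.
\end{proof}

\section{Warm-up: Two layers and infinite energy}\label{sec-infinite}

\subsection{Main result for infinite energy}

Let $N=2$, $b_1=1$ and $\Theta_2=-1$. The bifurcation parameter is $\lambda:=\Theta_1$. The hypothesis on $b_2$ below is that of \cite[Theorem 3.1]{GPS}, and the conclusion implies Theorem~\ref{first}.

\begin{theorem}\label{thm-infinite}
Let $m\ge2$, and let $b_2>0$ satisfy $mb_2+b_2^m<m-1$. There are numbers $b_2^2<\lambda^-<\lambda^+<1$ and two continuous curves $(-s_0,s_0)\ni s\mapsto(\Theta_1^\pm(s),R^\pm(s))\in\RR\times X^2$ of solutions of $F=0$, equal to $(\lambda^\pm,0)$ at $s=0$. For $s\ne0$, the vorticity is non-radial, changes sign and has infinite energy.
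\end{theorem}

\subsection{Proof of Theorem \ref{thm-infinite}}

By Proposition~\ref{functional}, the map $F$ is of the form considered in Lemma~\ref{criterion}, with $\ell_1=\ell_2=0$. We check conditions (a)--(c) of that lemma. From \eqref{def-M},
\[
d_1=1-b_2^2/\lambda,\qquad d_2=1-\lambda,\qquad \det M_n=(nd_1-1)(nd_2-1)-b_2^{2n}.
\]
Both $md_1-1$ and $md_2-1$ are positive for $\lambda$ in the interval $I:=\big(\frac{mb_2^2}{m-1},\frac{m-1}m\big)\subset(b_2^2,1)$, which contains $b_2$. The function $\det M_m$ is negative at the endpoints of $I$, and at $\lambda=b_2$ it equals $(m-1-mb_2)^2-b_2^{2m}>0$. Its derivative $m(m-1)(b_2^2/\lambda^2-1)$ vanishes in $I$ only at $b_2$. So it has two simple zeros $\lambda^-<b_2<\lambda^+$ in $I$, which is (a). For $\lambda\in I$, $\det M_n$ is strictly increasing in $n\ge m$, which gives (b). Finally $M_n/n\to-\diag(d_1,d_2)$, which gives (c).

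Lemma~\ref{criterion} provides the two curves, with $R^\pm(s)\ne0$ for small $s\neq0$. For small $s$, the vorticity takes the values $\Theta_1>0$ and $\Theta_1-1<0$, and $\int\omega$ is close to $\pi(\lambda^\pm-b_2^2)>0$. Since $2\pi|x||u(x)|\to|\int\omega|$ as $|x|\to\infty$, the energy is infinite.\qed

\section{Three layers and finite energy}\label{sec-finite}

\subsection{Main result for finite energy}

Let $N=3$ and $b_1=\Theta_1=1$. Fix $b_2$ and $\Theta_2$ with
\begin{equation}\label{parameters}
0<b_2<1,\qquad -\frac{m(1-b_2^2)}{b_2^2(1-b_2^{2m})}<\Theta_2<-\frac1{b_2^2}.
\end{equation}
The interval for $\Theta_2$ is never empty, since $1-b_2^{2m}<m(1-b_2^2)$. The following result therefore implies Theorem~\ref{second}.

\begin{theorem}\label{thm-finite}
Let $m\ge2$ and assume \eqref{parameters}. There is a continuous curve
\[
(-s_0,s_0)\ni s\mapsto(b_3(s),\Theta_3(s),R(s))\in(0,b_2)\times(0,\infty)\times X^3
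\]
along which $\omega=\sum_{j=1}^3\Theta_j1_{D_j}$ solves \eqref{euler}, $\int\omega=0$, and $u=0$ outside $D_1$. The radius $b_3(0)$ is the number $\lambda_*$ of Lemma~\ref{spectral}, and
\[
R(s)=s\,v\cos m\theta+o(s)\quad\text{in }X^3,\qquad v\in\RR^3,\quad v_1v_2v_3\ne0 .
\]
For $s\ne0$, none of the analytic curves $\pa D_j$ is a circle, and $\omega$ is not locally radial.
\end{theorem}

\begin{rem}\label{rem-compare}
In addition to \eqref{parameters}, \cite[Theorem 4.1]{GPS} assumes that $b_2^{2m}<\frac12$ and $\Theta_2<2mb_2^{2m-2}(b_2^2-1)/(1-b_2^{2m})$. The bifurcation point there is the same as ours. Indeed, by Lemma~\ref{spectral}, only one radial state with $\int\omega=0$ and $0<b_3<b_2$ has a linearization that is singular on the $m$th mode. Since $X$ embeds in $H^k(\mathbb T)$ for every $k$, Theorem~\ref{thm-finite} contains that result. It also contains the compact support and analyticity statements of \cite[Sections 4.2 and 4.6]{GPS}.
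\end{rem}

\subsection{Compactly supported velocity}

The next lemma allows us to replace the equation $F_1=0$ by $A_1=0$.

\begin{lemma}\label{key}
If $\int\omega=0$ and $A_1=0$, then $\psi$ and $u$ vanish on $\RR^2\setminus D_1$. In particular, $F_1=0$.
\end{lemma}

\begin{proof}
The function $\psi$ is harmonic in the connected open set $\Omega:=\RR^2\setminus\overline{D_1}$. So is $\pa_\theta\psi$, because $\pa_\theta$ commutes with $\Delta$. As $\int\omega=0$, we have $\psi=O(|x|^{-1})$ and $\nabla\psi=O(|x|^{-2})$ at infinity. Thus $\pa_\theta\psi$ is continuous on $\overline\Omega$, vanishes on $\pa\Omega$ and tends to zero at infinity. By the maximum principle, $\pa_\theta\psi=0$ in $\Omega$.

For large $|x|$, the function $\psi$ is then radial and harmonic, hence of the form $c+c'\log|x|$. Its decay forces $c=c'=0$. By analyticity $\psi=0$ in all of $\Omega$, and we conclude using $\psi\in C^1(\RR^2)$.
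\end{proof}

\subsection{The modified functional}

The bifurcation parameter is $\lambda:=b_3\in(0,b_2)$. We impose $\int\omega=0$ by choosing
\begin{equation}\label{theta3}
\Theta_3=\Theta_3(\lambda,R):=-\frac{|D_1|+\Theta_2|D_2|}{|D_3|},\qquad\text{where }|D_j|=\frac12\int_0^{2\pi}r_j^2\,d\theta .
\end{equation}
This is a smooth function near $R=0$, and $\Theta_3(\lambda,0)=-(1+\Theta_2b_2^2)/\lambda^2>0$. With this choice, define
\begin{equation}\label{def-G}
G(\lambda,R):=(A_1,F_2,F_3)\in Y^1\times Y^0\times Y^0 .
\end{equation}
By Proposition~\ref{functional}, $G$ is smooth near $R=0$ and $G(\lambda,0)=0$. At $R=0$, formula \eqref{def-M} gives
\begin{equation}\label{d-values}
d_1=0,\qquad d_2=\frac{b_2^2-1}{\Theta_2b_2^2},\qquad d_3=\frac{1+\Theta_2+\Theta_3}{\Theta_3}=1-\kappa\lambda^2,\qquad\text{where }\kappa:=\frac{1+\Theta_2}{1+\Theta_2b_2^2}.
\end{equation}
Since $d_1=0$, the matrices $P_n$ and $M_n$ have the same first row. The dependence of $\Theta_3$ on $R$ does not affect the linearization, because $A$ and $F$ vanish at $R=0$ for every $\Theta_3$. Hence
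\begin{equation}\label{DG}
D_RG(\lambda,0)[h\cos n\theta]=M_nEh\,\sin n\theta,\qquad
M_n=\begin{pmatrix}1&b_2^n&\lambda^n\\ b_2^n&1-nd_2&(\lambda/b_2)^n\\ \lambda^n&(\lambda/b_2)^n&1-nd_3\end{pmatrix}.
\end{equation}

\subsection{Spectral study}

\begin{lemma}\label{spectral}
Assume \eqref{parameters}. Then:
\begin{itemize}
\item[(a)] $\det M_m(\lambda)$ has exactly one zero $\lambda_*$ in $(0,b_2)$, and this zero is simple;
\item[(b)] $\det M_n(\lambda_*)>0$ for all $n>m$;
\item[(c)] as $n\to\infty$, $\diag(1,\frac1n,\frac1n)M_n(\lambda_*)\to\diag(1,-d_2,-d_3)$, and $d_2,d_3>0$ at $\lambda_*$;
\item[(d)] the kernel of $M_m(\lambda_*)$ is spanned by a vector with no zero entry.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\le r<1$, the number $\tau_n(r):=(1-r^{2n})/n=2\int_r^1t^{2n-1}\,dt$ is positive and strictly decreasing in $n$. Subtracting multiples of the first row of $M_n$ from the other two, we obtain
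\begin{equation}\label{reduced}
\begin{pmatrix}1&b_2^n&\lambda^n\\0&-n\alpha_n&n\beta_n\\0&n\beta_n&-n\gamma_n\end{pmatrix},\qquad
\alpha_n:=d_2-\tau_n(b_2),\quad \beta_n:=\Big(\frac\lambda{b_2}\Big)^n\tau_n(b_2),\quad \gamma_n:=d_3-\tau_n(\lambda).
\end{equation}
Thus $\det M_n=n^2(\alpha_n\gamma_n-\beta_n^2)$. The number $\alpha_m$ does not depend on $\lambda$, and the lower bound on $\Theta_2$ in \eqref{parameters} says exactly that $\alpha_m>0$. The upper bound gives
\[
\kappa b_2^2-1=\frac{b_2^2-1}{1+\Theta_2b_2^2}>0,\qquad\text{and in particular }\kappa>1 .
\]

(a) On $(0,b_2)$ we have $\pa_\lambda\gamma_m=-2\kappa\lambda+2\lambda^{2m-1}<0$, while $\beta_m$ is positive and increasing. So $\alpha_m\gamma_m-\beta_m^2$ has a strictly negative derivative there. At $\lambda=0$ it equals $\alpha_m(1-\frac1m)>0$. At $\lambda=b_2$ it is negative, since $\gamma_m<1-\kappa b_2^2<0$.

(b) At $\lambda_*$ we have $\alpha_m\gamma_m=\beta_m^2>0$, so $\gamma_m>0$. For $n>m$, the monotonicity of $\tau_n$ gives $\alpha_n>\alpha_m$, $\gamma_n>\gamma_m$ and $0<\beta_n<\beta_m$. Hence $\alpha_n\gamma_n>\beta_n^2$.

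(c) The limit is read off from \eqref{DG}. Moreover, $d_2>\alpha_m>0$ and $d_3>\gamma_m>0$.

(d) By \eqref{reduced}, the kernel is spanned by $(-b_2^m\beta_m-\lambda_*^m\alpha_m,\ \beta_m,\ \alpha_m)$, and $\alpha_m,\beta_m>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-finite}}

By \eqref{DG} and Lemma~\ref{spectral}(a)--(c), Lemma~\ref{criterion} applies to $G$ with $(\ell_1,\ell_2,\ell_3)=(1,0,0)$. It gives a continuous curve $(\lambda(s),R(s))$ of zeros of $G$ with $\lambda(0)=\lambda_*$ and $R(s)=sv\cos m\theta+o(s)$, where $Ev$ spans the kernel of $M_m(\lambda_*)$. Since $E$ is diagonal, Lemma~\ref{spectral}(d) shows that $v_1v_2v_3\ne0$.

Put $b_3(s):=\lambda(s)$ and $\Theta_3(s):=\Theta_3(\lambda(s),R(s))$. Along the curve, $\int\omega=0$ and $A_1=F_2=F_3=0$. By Lemma~\ref{key}, $u=0$ outside $D_1$ and $F_1=0$. So $\omega$ solves \eqref{euler}. Its velocity is continuous with compact support, and hence has finite energy. The boundaries are analytic because $R(s)\in X^3$.

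After decreasing $s_0$, every $R_j(s)$ is non-zero for $s\ne0$. Then no $\pa D_j$ is a circle, and $\omega$ is not radial about any point. At $s=0$, the values of $\omega$ on the three layers are $1$, $1+\Theta_2<0$ and $\Theta_3d_3>0$, and they remain non-zero for small $s$. Thus $\supp\omega=\overline{D_1}$ is connected, and $\omega$ is not locally radial.\qed

\appendix
\section{Appendix: The Crandall--Rabinowitz theorem}

\begin{theorem}[{\cite[Theorem 1.7]{CR}}]\label{CRthm}
Let $\mathcal X,\mathcal Y$ be real Banach spaces, and let $G$ be a $C^2$ map from a neighborhood of $(\lambda_*,0)\in\RR\times\mathcal X$ to $\mathcal Y$ with $G(\lambda,0)=0$. Suppose that the kernel of $T:=D_RG(\lambda_*,0)$ is spanned by some $V\ne0$, that the range of $T$ has codimension one, and that $\pa_\lambda D_RG(\lambda_*,0)[V]$ is not in this range. Then there is a continuous curve $(-s_0,s_0)\ni s\mapsto(\lambda(s),R(s))$ of zeros of $G$ with $\lambda(0)=\lambda_*$ and $R(s)=sV+o(s)$.
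\end{theorem}

We use it in the following form. Recall that $n$ ranges over the positive multiples of $m$.

\begin{lemma}\label{criterion}
Let $\ell_1,\dots,\ell_N\in\{0,1\}$, and let $G$ be a smooth map from a neighborhood of $(\lambda_*,0)\in\RR\times X^N$ to $\mathcal Y:=Y^{\ell_1}\times\dots\times Y^{\ell_N}$ with
\[
G(\lambda,0)=0,\qquad D_RG(\lambda,0)[h\cos n\theta]=M_n(\lambda)E(\lambda)h\,\sin n\theta\quad(h\in\RR^N).
\]
Here $M_n$ and $E$ are real $N\times N$ matrices depending smoothly on $\lambda$, and $E$ is invertible. Assume that
\begin{itemize}
\item[(a)] $\lambda_*$ is a simple zero of $\det M_m$;
\item[(b)] $M_n(\lambda_*)$ is invertible for all $n>m$;
\item[(c)] $\diag(n^{\ell_j-1})M_n(\lambda_*)$ converges to an invertible matrix as $n\to\infty$.
\end{itemize}
Then the conclusion of Theorem~\ref{CRthm} holds with $V=v\cos m\theta$, where $E(\lambda_*)v$ spans the kernel of $M_m(\lambda_*)$.
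\end{lemma}

\begin{proof}
The matrices $L_n:=M_nE$ also satisfy (a)--(c). Below, all matrices are evaluated at $\lambda_*$. By (b) and (c), the inverses of $\diag(n^{\ell_j-1})L_n$, $n>m$, are uniformly bounded. That is,
\[
n\,|L_n^{-1}y|\le C\sum_jn^{\ell_j}|y_j|\qquad\text{for all }n>m\text{ and }y\in\RR^N .
\]
So $T=D_RG(\lambda_*,0)$ is an isomorphism between the closed subspaces of $X^N$ and $\mathcal Y$ spanned by the modes $n>m$. It remains to consider the mode $m$.

By (a) and Jacobi's formula, $0\ne\pa_\lambda\det L_m=\operatorname{tr}\big((\adj L_m)\,\pa_\lambda L_m\big)$. In particular $\adj L_m\ne0$, so the singular matrix $L_m$ has rank $N-1$. Since $L_m\adj L_m=(\adj L_m)L_m=0$, we can write $\adj L_m=vw^{\mathsf T}$, where $v$ spans the kernel of $L_m$ and $w^\perp$ is its range. Thus the kernel of $T$ is spanned by $v\cos m\theta$, and its range has codimension one. Jacobi's formula now reads $w^{\mathsf T}(\pa_\lambda L_m)v\ne0$, which is the last hypothesis of Theorem~\ref{CRthm}.
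\end{proof}

\end{document}
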